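# Quenched spin-wave asymptotics for planar spin and height models on percolation clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dario, van Engelenburg and Garban proved disorder-averaged lower bounds for the Villain model and for two integer-valued height functions on supercritical percolation. In two dimensions we replace these by almost sure two-sided bounds, for the XY model as well. The correlation exponent and the coefficient of the logarithmic variance are identified to leading order as $\beta\to\infty$: they are those of spin-wave theory with the effective conductivity of the cluster. We also prove that the critical curves of the diluted Villain model and of both height functions are continuous.

## 1. Introduction

### Models

For $J>0$ let $w_J(\theta)=\sum_{k\in\mathbb Z}\hat w_J(k)e^{ik\theta}$, where
$$\hat w_J(k)=e^{-k^2/(2J)}\ \ \text{(Villain)}\qquad\text{or}\qquad \hat w_J(k)=I_k(J)/I_0(J)\ \ \text{(XY)},$$
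and let $w_0=1$. Let $\omega$ be Bernoulli bond percolation of density $p$ on $\mathbb Z^d$, with infinite cluster $\mathcal C_\infty$ and shifts $\tau_x$. We study two quantities.

* $G_{\beta,\omega}(x,y)=\langle\cos(\theta_x-\theta_y)\rangle$ is the free infinite-volume correlation for the weight $\prod_e w_{\beta\omega_e}(\nabla_e\theta)$.
* For $d=2$, $V_{L,\beta,\omega}$ is the variance of $h(0)$, where $h:\mathbb Z^2\to\mathbb Z$ vanishes outside $\Lambda_L=[-L,L]^2$ and has weight $\prod_e\hat w_{\beta\omega_e}(\nabla_eh)$. This is the integer-valued Gaussian free field or the XY height function.

For $d=2$ the effective conductivity $\sigma=\sigma(p)$ is defined by
$$\sigma|\xi|^2=\inf_\phi\ \mathbb E_p\sum_{i=1}^2\omega_{\{0,e_i\}}\big(\xi_i+\phi(\tau_{e_i}\omega)-\phi(\omega)\big)^2,\qquad\xi\in\mathbb R^2, \tag{1}$$
where $\phi$ ranges over functions of finitely many edges. The right side is a multiple of $|\xi|^2$ by lattice symmetry. We have $\sigma(1)=1$, and $\sigma(p)>0$ for $p>1/2$.

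### Previous results

For $p>1/2$ and large $\beta$, Dario and Garban [DG] proved $\mathbb E_pG(0,x)\ge c/|x|$ for the planar XY model. Their almost sure corollary concerns spatial averages only. Dario, van Engelenburg and Garban [DvEG] proved the same averaged bound for the Villain model, and $\mathbb E_pV_L\ge c\log L$ for both height functions. Both papers also prove averaged long-range order for $d\ge3$.

Open Questions 2 and 3 of [DvEG] ask, for all four models, whether these phases survive weak dilution above the clean critical point, and whether the critical curve is continuous. Pei [P] answered them for the XY spin model.

More is known without disorder. For the Villain model the exponent $(1+o(1))/(2\pi\beta)$ is due to McBryan–Spencer [MS] and Fröhlich–Spencer [FS]. Renormalisation group methods give finer results; see [BPR], [PW] and the references in [PW]. The obstacles to adapting the classical proofs to percolation clusters are discussed in [DG, §1.3].

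### New results

**Theorem A.** Let $d=2$, $p\in(1/2,1]$ and $\varepsilon>0$. There is $\beta_0(p,\varepsilon)$ such that the following hold for every $\beta\ge\beta_0$, for both the Villain and the XY weights.

1. Almost surely,
$$(1-\varepsilon)\frac{\beta\sigma}{2\pi}\le\liminf_{L\to\infty}\frac{V_{L,\beta,\omega}}{\log L}\le\limsup_{L\to\infty}\frac{V_{L,\beta,\omega}}{\log L}\le\frac{\beta\sigma}{2\pi}.$$
2. There is an almost surely finite stationary field $M_x=M(\tau_x\omega)$ such that, almost surely, for all distinct $x,y\in\mathcal C_\infty$,
$$e^{-M_x-M_y}|x-y|^{-\frac{1+\varepsilon}{2\pi\beta\sigma}}\le G_{\beta,\omega}(x,y)\le e^{M_x+M_y}|x-y|^{-\frac{1-\varepsilon}{2\pi\beta\sigma}}.$$
3. The same bounds hold for $\mathbb E_pV_L$, and for $\mathbb E_pG(x,y)$ for all $x\neq y$ with a constant $M$.

By the ergodic theorem, $M_y=o(\log|y|)$ outside a set of density zero. A prefactor depending on $y$ is unavoidable when $p<1$, because the cluster has dangling paths of logarithmic length. We do not prove that an exact exponent exists at fixed $\beta$.

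For the second theorem, define $\beta_c(p)$ as the infimum of the $\beta$ for which a fixed one of the following properties holds:

* $\mathbb E_pG(0,x)$ has a polynomial lower bound ($d=2$);
* $\inf_x\mathbb E_pG(0,x)>0$ ($d\ge3$);
* $\mathbb E_pV_L\ge c\log L$ for some $c>0$.

**Theorem B.** Let $F$ be the Villain correlation in any dimension, or the variance of either height function. For $0<\beta<\beta'$ there is an explicit $\lambda=\lambda(\beta,\beta')\in(0,1)$ such that, for all $p$,
$$\mathbb E_pF_{\beta,\omega}\le\mathbb E_{(1-\lambda)p}F_{\beta',\omega}. \tag{2}$$
Consequently $\beta_c:(0,1]\to[0,\infty]$ is continuous.

This settles the three remaining cases of Open Questions 2 and 3 of [DvEG]. At the end of Section 3 we also show that the inequality in their Open Question 1 is false as stated.

### Method

Both theorems come from one inequality for lattice Gaussians, Lemma 1. It allows an integrality constraint to be deleted, at the price of cutting a hole in the lattice with small probability. Iterating over scales leaves a real Gaussian field on a sparsely perforated cluster. No result on the clean BKT transition is used.

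Lemma 1 uses the duplication of variables of Ginibre [G] and Regev–Stephens-Davidowitz [RS]. Comparing a model with a random mixture is in the spirit of Wells' inequality as used in [DG]. Treating vortices scale by scale goes back to [FS]. The islands of Section 5 follow the sparsity arguments of Gács and of [DRS].

### Standard facts

**(F1)** $G$ and $V$ are nondecreasing in each coupling. The Villain model is a limit of XY models on subdivided graphs. See [DvEG, §§3.1, 4.1].

**(F2)** $G(x,y)\ge G(x,z)G(z,y)$. For XY, fix $\theta_z=0$. Expanding the exponential gives $\langle\sin\theta_x\sin\theta_y\rangle\ge0$, and Ginibre's inequality gives $\langle\cos\theta_x\cos\theta_y\rangle\ge\langle\cos\theta_x\rangle\langle\cos\theta_y\rangle$. The Villain case follows by taking a limit. Also, by (F1), $G(x,z)\ge\hat w_\beta(1)^k$ if an open path of length $k$ joins $x$ to $z$.

**(F3)** There is a random $J\in(0,\infty)$ with $I_k(\beta)/I_0(\beta)=\mathbb Ee^{-k^2/(2J)}$ for all $k\in\mathbb Z$ [AHPS, Lemma 9.6]. The left side is the characteristic function of an angle with density proportional to $e^{\beta\cos\theta}$, so it tends to $e^{-s^2/2}$ when $\beta\to\infty$ and $k/\sqrt\beta\to s$. By convergence of Laplace transforms, $J/\beta\to1$ in probability.

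## 2. Two Gaussian inequalities

Put $\vartheta_\pm(r)=\sum_{k\in\mathbb Z}(\pm1)^ke^{-rk^2}$. Jacobi's triple product gives
$$\min_\theta\sum_ke^{-rk^2+ik\theta}=\vartheta_-(r)>0.$$

**Lemma 1.** Let $q$ be a positive semidefinite quadratic form on $\mathbb R^N$. Let $\ell,\ell'$ be linear forms with $\ell(\mathbb Z^N)\subset\mathbb Z$ and $q+\ell^2$ positive definite. For $s\in(0,\infty]$, give $X\in\mathbb Z^N$ the weight $e^{-q(X)-s\ell(X)^2}$, where $s=\infty$ imposes $\ell(X)=0$. Let $F(s)$ be the mean of $\cos\ell'(X)$. Then, for $0<s<t<\infty$,
$$F(t)\ge\lambda F(\infty)+(1-\lambda)F(s),\qquad\lambda=\frac{\vartheta_-(t-s)}{\vartheta_+(t)}.$$
The reverse inequality holds for the mean of $\ell'(X)^2$.

*Proof.* Let $Z_s$ be the total weight and $q_s=q+s\ell^2$. Then
$$Z_sZ_t\big(F(t)-F(s)\big)=\sum_{X,Y}\big(\cos\ell'(X)-\cos\ell'(Y)\big)e^{-q_s(X)-q_s(Y)-(t-s)\ell(X)^2}.$$
Substitute $a=Y+X$ and $b=Y-X$. These range over all pairs lying in a common class $c\in\mathbb Z^N/2\mathbb Z^N$. Define
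$$v_c(i)=\sum_{a\in c,\ \ell(a)=i}\sin\big(\ell'(a)/2\big)e^{-q_s(a)/2}.$$
The parallelogram law gives
$$Z_sZ_t\big(F(t)-F(s)\big)=2\sum_c\sum_{i,j}v_c(i)v_c(j)e^{-(t-s)((i-j)/2)^2}.$$
For $t=\infty$ the same computation gives $2\sum_{c,i}v_c(i)^2$. Each $v_c$ is supported on one parity class, so Parseval's identity yields
$$Z_t\big(F(t)-F(s)\big)\ge\vartheta_-(t-s)\,Z_\infty\big(F(\infty)-F(s)\big)\ge0.$$

The sum of $e^{-q}$ over any coset of $\ker\ell\cap\mathbb Z^N$ is at most $Z_\infty$, by completing the square and Poisson summation. Hence $Z_t\le\vartheta_+(t)Z_\infty$, which proves the first claim. For the second, replace $\ell'$ by $\alpha\ell'$ and expand to second order at $\alpha=0$. ∎

For a closed subgroup $\Gamma$ of a Euclidean space, with Haar measure $dx$, set
$$f_\Gamma(\gamma)=\frac{\int_\Gamma e^{-\|x+\gamma\|^2/2}dx}{\int_\Gamma e^{-\|x\|^2/2}dx}.$$

**Lemma 2.**

(a) If $\Gamma'\subset\Gamma$, then $f_{\Gamma'}\le f_\Gamma$.

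(b) If $0\ne u\in\Gamma$ and $10e^{-\pi^2/\|u\|^2}\le\delta\le1$, then
$$f_\Gamma\ge(1-\delta)f_{\Gamma+\mathbb Ru}+\delta f_{\Gamma\cap u^\perp}.$$

Both statements also hold with $f_\Gamma$ replaced by the second moment of a fixed linear form under the probability measure proportional to $e^{-\|x\|^2/2}dx$ on $\Gamma$.

*Proof.* Part (a) is due to [RS] for lattices. Their main inequality is
$$f(x)^2f(\gamma)^2\le f(x+\gamma)f(x-\gamma)$$
for full-rank lattices. It extends to closed subgroups. Indeed, such a group is the orthogonal sum of a subspace and a lattice, so $f$ is a lattice factor times a Gaussian factor, and the latter gives equality. Hence $2f_{\Gamma'}(x)f_{\Gamma'}(\gamma)\le f_{\Gamma'}(x+\gamma)+f_{\Gamma'}(x-\gamma)$. Integrating over $x\in\Gamma/\Gamma'$ proves (a).

In (b), the component of $\gamma$ orthogonal to $\Gamma$ contributes the same factor to all three terms. So assume that $\Gamma$ spans the space. Then $\Gamma^*=\{X:\langle X,\Gamma\rangle\subset2\pi\mathbb Z\}$ is discrete. By Poisson summation, $f_\Gamma(\gamma)$ is the mean of $\cos\langle\gamma,X\rangle$ for the weight $e^{-\|X\|^2/2}$ on $\Gamma^*$.

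Write $\parallel$ and $\perp$ for components relative to $u$. Apply Lemma 1 on $\Gamma^*$ with
$$q(X)=\tfrac12\|X^\perp\|^2,\qquad\ell(X)=\frac{\langle X,u\rangle}{2\pi},\qquad t=\frac{2\pi^2}{\|u\|^2},\qquad s=\frac t2.$$
Then $F(t)=f_\Gamma(\gamma)$. Put
$$A=F(\infty)=f_{\Gamma+\mathbb Ru}(\gamma),\qquad B=f_{\Gamma\cap u^\perp}(\gamma^\perp),\qquad y=e^{-\|\gamma^\parallel\|^2/2}.$$
We have $f_{\Gamma\cap u^\perp}(\gamma)=By$, and $A=f_{\Gamma+\mathbb Ru}(\gamma^\perp)\ge B$ by (a).

The value $F(t/2)$ is $f_\Gamma(\gamma)$ computed for the squared norm $\|x^\perp\|^2+2\|x^\parallel\|^2$. Part (a) in that norm gives $F(t/2)\ge By^2$. Therefore
$$A-f_\Gamma(\gamma)\le(1-\lambda)(A-By^2)\le2(1-\lambda)(A-By),$$
where the last step uses $A\ge B\ge B(2y-y^2)$. Since $\delta\le1$ forces $t>4$, we have $1-\lambda\le2e^{-t/2}+3e^{-t}\le\delta/2$. This proves (b).

Finally, $e^{\|\gamma\|^2/2}f_\Gamma(\gamma)$ is the Laplace transform of the Gaussian measure on $\Gamma$. Expanding at $\gamma=0$ gives the statements on second moments. ∎

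## 3. Proof of Theorem B

Work on a finite graph, and regard $F$ as a function of one coupling $J_e$, the others being fixed in $[0,\infty)$. We claim that
$$F(\beta)\le\lambda F(0)+(1-\lambda)F(\beta'). \tag{3}$$
Applying (3) to each open edge in turn, averaging over $\omega$, and passing to infinite volume gives (2).

*Integer-valued free field.* Apply the second-moment form of Lemma 1 to the lattice of heights whose gradient vanishes on the other edges of zero coupling. Take $\ell=\nabla_eh$, $\ell'=h(0)$, $s=1/(2\beta')$ and $t=1/(2\beta)$, and let $q$ be the energy of the other edges.

*Villain model.* Use the lattice of integer flows $n$, on $e$ and the edges of positive coupling, with divergence $k(\delta_x-\delta_y)$ for some $k\in\mathbb Z$. Take the same $s,t$, and
$$\ell=n_e,\qquad\ell'=k,\qquad q=Bk^2+\sum_{e'\ne e}\frac{n_{e'}^2}{2J_{e'}}.$$
By Fourier expansion, the law of $k$ is proportional to $e^{-Bk^2}\langle\cos k(\theta_x-\theta_y)\rangle$. So $\frac12e^B\,\mathbb Ek^2\to G(x,y)$ as $B\to\infty$, and (3) follows.

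*XY height function.* Here we use Pei's convexity argument [P]. Insert a factor $I_{h(0)}(\mu)$ in the weight. By [vEL, Lemma 2.2], restated in [DvEG, §4.2.1], the variance becomes
$$\mu\langle\cos\theta_g\rangle+\tfrac12\mu^2\langle\cos2\theta_g\rangle-\tfrac12\mu^2.$$
The measure here is proportional to $\exp(\mu\cos\theta_g+\sum J_e\cos\theta_e)$ on a torus, on which $\theta_g$ and the $\theta_e$ are integer linear forms. For $O=\cos k\theta_g$ and $c=\cos\theta_e$, Ginibre's inequality gives
$$(\partial_{J_e}^2+2\partial_{J_e})\langle O\rangle=\operatorname{Cov}(O,c^2)+2(1-\langle c\rangle)\operatorname{Cov}(O,c)\ge0.$$
So the variance is convex in $1-e^{-2J_e}$. Letting $\mu\to\infty$ gives (3) with $1-\lambda=(1-e^{-2\beta})/(1-e^{-2\beta'})$.

*Continuity.* By (F1), $\beta_c$ is nonincreasing, and the defining property holds for all $\beta>\beta_c(p)$. If $\beta_c(p)<\beta<\beta'$, then (2) gives $\beta_c((1-\lambda)p)\le\beta'$. This is left continuity. If $\beta_c(p+)<\beta<\beta'$, apply (2) at some $p'>p$ with $(1-\lambda)p'\le p$ to get $\beta_c(p)\le\beta'$. This is right continuity. ∎

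**Open Question 1 of [DvEG].** The question is whether the Villain correlation in $\Lambda_L$, averaged with weights proportional to the partition functions $Z_{\beta,\omega}$, dominates the clean correlation at $\beta/2$. Take $d=2$, fix $L\ge1$, and let $x$ be a corner.

As $\beta\to\infty$, the flow expansion gives $Z_{\beta,\omega}\asymp\beta^{r(\omega)/2}$, where $r$ is the dimension of the cycle space. Isolating $x$ lowers $r$ by one. So the averaged correlation between $0$ and $x$ is at most $1-c_L\beta^{-1/2}$. The clean one at $\beta/2$ is at least $e^{-2L/\beta}$ by (F2). The inequality therefore fails for large $\beta$.

## 4. Good blocks

From now on $d=2$, $p>1/2$, and $C$ denotes constants depending only on $p$. We put heights on the *sites* of $\mathbb Z^2$ and spins on the *vertices* of the dual lattice, and we identify each edge with its dual. Gradients of functions on sites are then exactly the divergence-free flows on the spin lattice.

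A *cell* is a component of sites connected by closed edges. Cell diameters have an exponential tail [K]. Let $\Pi(a)$ be the barycentre of the cell of $a$. Then $\Pi(a)-a$ is stationary and has all moments.

The gradient of a coordinate of $\Pi$ is a stationary, square-integrable, divergence-free flow on open edges, and its mean is a unit vector. Pairing it with the field in (1) and applying Cauchy–Schwarz shows that $\sigma>0$.

Let $j_\xi$ be the $L^2$ projection of $(\omega_{\{0,e_i\}}\xi_i)_i$ onto the orthogonal complement of the fields $(\omega_{\{0,e_i\}}(\phi\circ\tau_{e_i}-\phi))_i$. It is linear in $\xi$ and vanishes on closed edges. Orthogonality shows that it defines a stationary divergence-free flow, with $\mathbb Ej_\xi=\sigma\xi$ and $\mathbb E|j_\xi|^2=\sigma|\xi|^2$.

The stream functions of the flows $j_\xi/\sigma$ thus give a map $\psi:\mathbb Z^2\to\mathbb R^2$ with $\psi(0)=0$. It is constant on cells, has stationary increments, and satisfies
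$$\mathbb E\psi(a)=a,\qquad\mathbb E\sum_{i=1}^2(\xi\cdot\psi(e_i))^2=|\xi|^2/\sigma. \tag{4}$$

For an $n\times n$ block $Q$ of sites, let $E(Q)=\{\{a,a+e_i\}:a\in Q,\ i=1,2\}$. Fix $\varepsilon\le1/100$. Call $Q$ *good* if both of the following hold.

* **(G1)** Every cell touching $E(Q)$ has diameter at most $\sqrt n$.
* **(G2)** There is $\chi_Q:\mathbb Z^2\to\mathbb R^2$ with $|\chi_Q|\le n/2$, constant on cells, and zero outside $Q$ and on its inner boundary, such that
$$\sum_{e\in E(Q)}\big(\xi\cdot\nabla_e(\Pi+\chi_Q)\big)^2\le(1+\varepsilon)n^2|\xi|^2/\sigma\qquad\text{for all }\xi.$$

This event depends only on the edges within distance $\sqrt n+2$ of $Q$.

**Lemma 3.** $\mathbb P_p(Q\text{ is good})\to1$ as $n\to\infty$.

*Proof.* The exponential tail gives (G1) with probability tending to one. Take $Q=[0,n)^2$ and a small $\alpha>0$. Let $P$ be the nearest-point projection onto the disc of radius $\alpha n$. Let $\varphi:\mathbb R^2\to[0,1]$ be a $1/(\alpha n)$-Lipschitz cutoff, equal to $0$ within distance $\alpha n$ of $Q^c$ and to $1$ beyond distance $2\alpha n$. Set
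$$\chi_Q=\varphi(\Pi)\,P(\psi-\Pi)\ \text{ on }Q,\qquad\chi_Q=0\ \text{ elsewhere}.$$
On (G1), for large $n$, this function has the required size and support and is constant on cells. Moreover $|\nabla\chi_Q|\le2|\nabla\Pi|+|\nabla\psi|$.

The mean ergodic theorem, applied along the two axes, gives $\max_{a\in Q}\mathbb E|\psi(a)-a|=o(n)$. So $\Pi+\chi_Q=\psi$ outside a subset of $Q$ of expected size at most $(C\alpha+o(1))n^2$. Since $|\nabla\Pi|^2+|\nabla\psi|^2$ is stationary and integrable, uniform integrability gives
$$\lim_{\alpha\to0}\limsup_{n\to\infty}\ n^{-2}\,\mathbb E\Big[\mathbf 1_{\rm(G1)}\sum_{e\in E(Q)}|\nabla_e(\Pi+\chi_Q-\psi)|^2\Big]=0.$$
By (4) and the ergodic theorem, $n^{-2}\sum_{E(Q)}\nabla\psi\otimes\nabla\psi\to I/\sigma$. Together these prove the lemma. ∎

## 5. The random holes

It suffices to prove the lower bounds of Theorem A with $C\varepsilon$ in place of $\varepsilon$.

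### Parameters

Set $m=1/\varepsilon$, $r_{k+1}=r_k^{3/2}$ and $R_k=r_{k+1}/20$. We make three choices in order, all independent of $\beta$.

1. Choose $r_0\ge\max(10^8,10m)$ with $\prod_k(1-7r_k/R_k)^{-1}\le1+\varepsilon$.
2. Choose $n\ge100$ so that a block fails to be good with probability less than $r_0^{-8}/2$.
3. Let $\tilde\omega$ be obtained from $\omega$ by closing each edge independently with probability $\eta$. Choose $\eta>0$ so that the bound in 2 also holds for $\tilde\omega$, keeping $\sigma=\sigma(p)$ in (G2). This is possible because goodness is a local event.

Through Section 7, closed edges, cells and goodness refer to $\tilde\omega$. Put $\tilde\beta=(1-\varepsilon)\beta$. For large $\beta$, for either weight, and for $F\in\{G,V_L\}$,
$$F_{\beta,\omega}\ge\mathbb E\big[F^{\rm Vil}_{\tilde\beta,\tilde\omega}\,\big|\,\omega\big]. \tag{5}$$

For Villain weights this is (F1). For XY weights we use the argument of [S] and [DvEG]. In finite volume, give each $\omega$-open edge an independent copy of $J$ from (F3). The Villain partition function $Z_J$ and the quantity $F_J^{\rm Vil}$ both increase with $J$. Harris' inequality gives
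$$F^{\rm XY}=\mathbb E[Z_JF_J^{\rm Vil}]/\mathbb E[Z_J]\ge\mathbb EF_J^{\rm Vil}.$$
Since $\mathbb P(J\ge\tilde\beta)\ge1-\eta$ for large $\beta$, (5) follows from (F1).

### Discretising continuum functions

Through Section 7 we divide all lengths by $n$. The blocks are then $Q_z=z+[0,1)^2$ for $z\in\mathbb Z^2$, and each such $z$ is a site. The symbol $\nabla_e$ still denotes a plain difference, and $B(z,r)$ is a closed disc.

Put $\Phi=\Pi+\sum_{Q\text{ good}}\chi_Q$ on cells of diameter at most $n^{-1/2}$, and $\Phi(a)=a$ elsewhere. Then $|\Phi(a)-a|\le1$. Fix a smooth probability density $\varrho$ supported in $B(0,m)$, with $\|\nabla\varrho\|_{L^1}\le C/m$. For a Lipschitz function $v:\mathbb R^2\to\mathbb R$ define
$$Tv(a)=(v*\varrho)(\Phi(a)).$$
This is an average of values of $v$ in $B(a,m+1)$. If $Q_z$ is good, then $\nabla Tv$ vanishes on the closed edges of $E(Q_z)$, and
$$\sum_{e\in E(Q_z)}(\nabla_eTv)^2\le\frac{1+C\varepsilon}{\sigma}\operatorname{Lip}\big(v;B(z,2m)\big)^2. \tag{6}$$

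To prove (6), let $K$ be this Lipschitz constant and $\xi=\nabla(v*\varrho)(z)$. Then $|\xi|\le K$, and $|\nabla(v*\varrho)-\xi|\le C\varepsilon K$ on $B(z,3)$. Hence $|\nabla_eTv|\le|\xi\cdot\nabla_e\Phi|+C\varepsilon K|\nabla_e\Phi|$ on $E(Q_z)$. Now apply (G2).

### Islands

Independently of everything else, *mark* each site with probability $\delta_*=r_0^{-8}/(2n^2)$. For each $k\ge0$, independently *$k$-mark* each $z\in\mathbb Z^2$ with probability $\delta_k=r_{k+1}^{-8}/2$.

Let $A_0$ be the set of $z$ such that $Q_z$ is not good or contains a marked site. Given $A_k$, a *$k$-island* is a nonempty set $S\subset A_k$ with
$$\operatorname{diam}S\le2r_k,\qquad\operatorname{dist}(S,A_k\setminus S)>2R_k.$$
Let $c_S$ be its lexicographically first point. Distinct $k$-islands are disjoint, and so are their discs $B(c_S,R_k)$. The island is *removed* if $c_S$ is not $k$-marked. Let $A_{k+1}$ be $A_k$ minus the removed islands.

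**Lemma 4.** $\mathbb P(z\in A_k)\le r_k^{-8}$.

*Proof.* This holds for $k=0$. By induction, the event $\{z\in A_k\}$ depends only on the variables in $B(z,r_k/3)$, since $2r_k+2R_k+r_k/3\le r_{k+1}/3$. It does not depend on the $k$-marks.

Suppose $z\in A_{k+1}$. Then either $z$ lies in an island whose point $c_S$ is $k$-marked, or some $z'\in A_k$ satisfies $r_k<|z'-z|\le r_k+2R_k$. For such $z'$, the events $\{z\in A_k\}$ and $\{z'\in A_k\}$ are independent. Hence
$$\mathbb P(z\in A_{k+1})\le\delta_k+r_{k+1}^2r_k^{-16}=\tfrac12r_k^{-12}+r_k^{-13}\le r_{k+1}^{-8}.\qquad∎$$

By Borel–Cantelli, almost surely, for every site or vertex $x$,
$$A_k\cap B(x,10r_{k+1})=\emptyset\quad\text{for all large }k. \tag{7}$$
In particular every point of $A_0$ is eventually removed.

Let $H_k$ consist of the closed edges, together with the edges having both sites in a disc $B(z,3r_j)$ with $j\le k$ and $z\in A_j$. Put $H=\bigcup_kH_k$.

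### Collapsing the holes

Define $\kappa_k:\mathbb R^2\to\mathbb R^2$ as follows. On the disc $B(c_S,R_k)$ of each removed $k$-island, it acts radially about $c_S$ by
$$r\mapsto\frac{R_k\,(r-7r_k)_+}{R_k-7r_k}.$$
Elsewhere it is the identity. Let $\Psi_k=\kappa_{k-1}\circ\dots\circ\kappa_0$, with $\Psi_0$ the identity. Then
$$\operatorname{Lip}\Psi_k\le1+\varepsilon,\qquad|\Psi_k(\zeta)-\zeta|\le7\sum_{j<k}r_j\le8r_k^{2/3}\le r_k. \tag{8}$$

If $S$ is a removed $i$-island, then $\Psi_i$ maps $B(c_S,6r_i)$ into the disc that $\kappa_i$ collapses to a point. So for $k>i$ and any $v$, the function $T(v\circ\Psi_k)$ is constant on $B(c_S,5r_i)$. Consequently,
$$T(v\circ\Psi_k)\text{ is constant on }B(z,3r_j)\quad\text{whenever }z\in A_j\setminus A_k. \tag{9}$$

By (7), the maps $\Psi_k$ stabilise on bounded sets to a $(1+\varepsilon)$-Lipschitz map $\Psi$. By (9), the gradient of $T(v\circ\Psi)$ vanishes in all the discs defining $H$. These discs cover $E(Q)$ for every block $Q$ that is not good. Therefore
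$$\nabla T(v\circ\Psi)=0\text{ on }H,\quad\text{and (6) holds for }v\circ\Psi\text{ in every block}. \tag{10}$$

Call $\rho\ge m^2$ *admissible* for $x$ if
$$\Psi\big(B(z,2m)\big)\subset B\big(z,4\varepsilon\max(|z-x|,\rho)\big)\qquad\text{for all }z\in\mathbb R^2. \tag{11}$$
For large $k$, (7) gives $\Psi=\Psi_k$ on $B(x,8r_{k+1})$. Applying (8) on $8r_k<|\zeta-x|\le8r_{k+1}$ shows that $|\Psi(\zeta)-\zeta|=O(|\zeta-x|^{2/3})$ at infinity. So, almost surely, all sufficiently large $\rho$ are admissible for $x$.

## 6. Removing the integer constraints

Let $\mathcal R(x,y)$ be the infimum of $\sum_ei_e^2$ over finitely supported unit flows $i$ from $x$ to $y$ that avoid $H$. Let $g(r)$ be the supremum of $h(0)^2/\sum_e(\nabla_eh)^2$ over real functions $h$ that vanish outside $B(0,r)$ and satisfy $\nabla h=0$ on $H$. We use the conventions $\inf\emptyset=\infty$ and $0/0=0$.

**Proposition 5.** For all large $\beta$, almost surely,
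$$G_{\beta,\omega}(x,y)\ge\mathbb E\big[e^{-\mathcal R(x,y)/(2\tilde\beta)}\,\big|\,\omega\big],\qquad\liminf_{L\to\infty}\frac{V_{L,\beta,\omega}}{\log L}\ge\tilde\beta\,\mathbb E\Big[\liminf_{r\to\infty}\frac{g(r)}{\log r}\,\Big|\,\omega\Big].$$

*Proof.* By (5), it suffices to treat Villain weights at $(\tilde\beta,\tilde\omega)$.

**States.** Let $A$ be a set of sites and $D$ a set containing all but finitely many edges. Define
$$\Gamma(A,D)=\{h\text{ real and finitely supported}:\ h(A)\subset\mathbb Z,\ \nabla h=0\text{ on }D\}.$$
Identify $h$ with the flow $\nabla h$, and give flows the norm $\|i\|^2=\tilde\beta^{-1}\sum_ei_e^2$. Let $F(A,D)$ denote either of the following quantities:

* the second moment of $h(0)$ under the Gaussian measure on $\Gamma(A,D)$;
* $f_{\Gamma(A,D)}(\gamma)$, where $\gamma$ is the unit flow along a path from $x$ to $y$ avoiding $D$, or $0$ if there is no such path.

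The second quantity does not depend on the path, since two choices differ by an element of $\Gamma(A,D)$.

In the initial state, $A$ is the set of all sites, and $D$ consists of the closed edges and the edges not touching $\Lambda_L$. Then $F$ is $V_L$ or, by Fourier expansion, the Villain correlation in the dual box with free boundary conditions.

Lemma 2 gives two rules.

**(R1)** If $D\subset D'$ and $\Gamma(A',D')\subset\Gamma(A,D)$, then $F(A,D)\ge F(A',D')$.

**(R2)** Let $\emptyset\ne S\subset A$ lie in one component of $D$. Let $u\in\Gamma(A,D)$ equal $1$ on $S$ and $0$ on $A\setminus S$. If $10e^{-\pi^2/\|u\|^2}\le\delta\le1$, then
$$F(A,D)\ge(1-\delta)F(A\setminus S,D)+\delta F(A,D\cup\operatorname{supp}\nabla u).$$

For (R2), note that $\Gamma(A,D)+\mathbb Ru=\Gamma(A\setminus S,D)$, and that $\Gamma(A,D)\cap u^\perp\supset\Gamma(A,D\cup\operatorname{supp}\nabla u)$. For the correlation, choose $\gamma$ avoiding $D\cup\operatorname{supp}\nabla u$ if possible. If this is impossible, the last term is zero and any path avoiding $D$ will do.

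We read (R2) as a coin toss that does not increase the expectation of $F$. The marks serve as the coins.

Let $\bar L=L/n$. Let $D_k$ consist of $H_k$ and all edges having a site outside $B(0,\bar L-r_k)$. We claim that, whenever $r_k\le\bar L/3$,
$$F(\text{initial state})\ge\mathbb E\big[F(A_k,D_k)\,\big|\,\tilde\omega\big]. \tag{12}$$

**First step.** Go through the cells $S\subset\Lambda_L$ of diameter at most $n^{-1/2}$ in a fixed order. Skip $S$ if one of its boundary edges already belongs to $D$. Otherwise apply (R2) with $u=\mathbf 1_S$ and $\delta=\delta_*$, taking the second branch exactly when the first site of $S$ is marked. This is allowed for large $\beta$, because $\|u\|^2\le Cn/\tilde\beta$.

At the end, every edge added to $D$ belongs to $H_0$. Every site left in $A$ either lies in a cell leaving $\Lambda_L$, where $h=0$, or lies within distance $3r_0$ of $A_0$. Each $h\in\Gamma(A_0,D_0)$ is an integer at all such sites. So (R1) gives (12) for $k=0$.

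**From $k$ to $k+1$.** Condition on $\tilde\omega$ and on all marks below level $k$. Let $S$ be a $k$-island with $B(c_S,R_k)\subset B(0,\bar L-r_k)$. Let $v_S$ equal $1$ on $B(c_S,7r_k)$, equal $0$ outside $B(c_S,R_k/2)$, and be affine in $\log|\zeta-c_S|$ in between. Put
$$u_S=T(v_S\circ\Psi_k).$$

By (8), $u_S=1$ on $B(c_S,5r_k)$ and $u_S=0$ outside $B(c_S,0.6R_k)$. So $u_S$ is constant on $B(z,3r_k)$ for every $z\in A_k$. Together with (9), this shows that $\nabla u_S$ vanishes in all the discs defining $H_k$, and hence in every block that is not good. It also vanishes on the closed edges of good blocks. Thus $u_S\in\Gamma(A_k,D_k)$.

By (6) and (8),
$$\|u_S\|^2\le\frac C{\tilde\beta}\sum_{z:\ 5r_k\le|z-c_S|\le R_k}\frac1{|z-c_S|^2\log^2r_k}\le\frac C{\tilde\beta\log r_k}.$$
Hence $10e^{-\pi^2/\|u_S\|^2}\le10r_k^{-\tilde\beta/C}\le\delta_k$ for all $k$ simultaneously, once $\beta$ is large.

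The set $S$ lies in one component of $D_k$, and the supports of the $\nabla u_S$ are disjoint. We may therefore apply (R2) to these islands one after another, taking the second branch exactly when $c_S$ is $k$-marked. In that case $c_S\in A_{k+1}$, so the added edges belong to $H_{k+1}$.

The untreated islands lie outside $B(0,\bar L-r_{k+1})$, where every element of $\Gamma(A_{k+1},D_{k+1})$ vanishes. So (R1) gives (12) for $k+1$.

**Conclusion.** Choose $k$ with $r_k\le\bar L/3<r_{k+1}$. By (7), almost surely $A_k\cap B(0,\bar L)=\emptyset$ for large $L$. Then $\Gamma(A_k,D_k)=\Gamma(\emptyset,D_k)$ is a vector space.

On this space, the second moment of $h(0)$ is $\sup h(0)^2/\|h\|^2\ge\tilde\beta g(\bar L/2)$. The correlation is $\exp(-\frac12\min\|i\|^2)$, with the minimum over unit flows from $x$ to $y$ avoiding $D_k$. Any finitely supported flow avoiding $H$ also avoids $D_k$ for large $L$. Fatou's lemma in (12) completes the proof. ∎

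## 7. The almost sure lower bounds

### Heights

Let $\rho$ be admissible for $0$, and let $r$ be large. Take
$$v(\zeta)=\log_+\frac r{2\max(|\zeta|,\rho)},\qquad h=T(v\circ\Psi).$$
By (11), $h(0)=\log(r/2\rho)$ and $h$ vanishes outside $B(0,r)$. By (10) and (11), $\nabla h=0$ on $H$ and
$$\sum_e(\nabla_eh)^2\le\frac{1+C\varepsilon}\sigma\sum_{|z|\le r}\frac1{\max(|z|,\rho)^2}\le\frac{(1+C\varepsilon)2\pi}\sigma\log r+C.$$
So $\liminf g(r)/\log r\ge(1-C\varepsilon)\sigma/(2\pi)$. Proposition 5 gives the lower bound in Theorem A(1).

### Spins

**Lemma 6.** Let $\rho,\rho'$ be admissible for the vertices $x,y$ respectively, and suppose $s=|x-y|\ge20(\rho+\rho')$. Then the spin lattice has circuits $O\subset B(x,8\rho)$ around $x$ and $O'\subset B(y,8\rho')$ around $y$ such that, for all $x'\in O$ and $y'\in O'$,
$$\mathcal R(x',y')\le\frac{1+C\varepsilon}{\pi\sigma}\log s+Cn^2(\rho^2+\rho'^2).$$

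*Proof.* Take a Lipschitz $v$ equal to $1$ on $B(x,5\rho)$ and to $0$ outside $B(x,6\rho)$. Then $T(v\circ\Psi)$ is $1$ on $B(x,4\rho)$ and $0$ outside $B(x,7\rho)$. By (10), no path of sites using only edges of $H$ joins these two regions. Planar duality gives a circuit $O\subset B(x,8\rho)$ that avoids $H$ and surrounds the sites of $B(x,4\rho)$. Define $O'$ in the same way.

Now let $v=\frac1{2\pi}\arg\frac{\zeta-x}{\zeta-y}$, with values in $\mathbb R/\mathbb Z$. Outside $B(x,2s)$ it has a bounded real branch. Cut that branch off so that $v=0$ outside $B(x,3s)$. With $\Delta(\zeta)=\operatorname{dist}(\zeta,\{x,y\})$, we have
$$|\nabla v|\le\frac1{2\pi\Delta}+\frac Cs.$$

For $z$ outside $B(x,\rho)\cup B(y,\rho')$, (11) places $\Psi(B(z,2m))$ in the disc $B(z,4\varepsilon\Delta(z))$, on which $v$ has a real lift. So $i=\nabla T(v\circ\Psi)$ is well defined on the edges exterior to both circuits. The statements in (10) are local, so they apply to it.

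The flow $i$ has finite support and avoids $H$. It is divergence-free outside the circuits, because it is locally a gradient. After one turn around $O$ the lift of $v$ changes by $1$, and so do its averages. Hence $\pm i$ is a unit flow from $O$ to $O'$. Its energy is at most
$$\frac{1+C\varepsilon}\sigma\sum_{z:\ \Delta(z)\ge1,\ |z-x|\le4s}\Big(\frac1{2\pi\Delta(z)}+\frac Cs\Big)^2\le\frac{1+C\varepsilon}{\pi\sigma}\log s+C.$$

Replace it by the unit electrical current from $O$ to $O'$ in the same finite network. This has no larger energy, and it has nonnegative outflow at each vertex of $O$ and nonnegative inflow at each vertex of $O'$. We can therefore feed it from $x'$ and collect it at $y'$ along the circuits, with at most one unit on each circuit edge. The extra energy is at most $|O|+|O'|\le Cn^2(\rho^2+\rho'^2)$. ∎

Let $\rho_x(\omega)$ be the least integer that is admissible for $x$ with conditional probability at least $3/4$ given $\omega$. Let $U_x$ be the set of vertices joined to $x$ by an $\omega$-open path in $B(x,8\rho_x)$. Then $|U_x|\le N_x:=Cn^2\rho_x^2$.

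Suppose $x,y\in\mathcal C_\infty$ and $s=|x-y|\ge20(\rho_x+\rho_y)$. With conditional probability at least $1/2$, Lemma 6 applies. In that case $O$ meets $U_x$ and $O'$ meets $U_y$, because $x$ and $y$ are connected to infinity. Proposition 5 gives
$$\sum_{x'\in U_x,\ y'\in U_y}G(x',y')\ge\tfrac12e^{-C(N_x+N_y)}s^{-\frac{1+C\varepsilon}{2\pi\beta\sigma}}.$$
By (F2), the left side is at most $N_xN_y\,\hat w_\beta(1)^{-N_x-N_y}G(x,y)$. Since $s$ is smaller than the distance in the original units, this proves the lower bound in A(2) for such pairs, with $M_x$ a constant multiple of $N_x$.

To cover the remaining pairs, add to $M_x$ the finite maximum of $-\log G(x,y')$ over $y'\in\mathcal C_\infty\cap B(x,40\rho_x)$. The resulting field is covariant under translations that preserve the block grid. Its maximum over the $n^2$ positions of the grid is stationary. This completes the lower bound in A(2).

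## 8. Upper bounds and averages

We return to the original units. The upper bounds hold for every $\beta>0$ and every $\varepsilon>0$. In this section implicit constants may depend on $p,\varepsilon,\beta$.

By (1), there is a local $\mathbb R^2$-valued function $\phi$ such that $\Theta(z)=z+\phi(\tau_z\omega)$, defined on vertices, satisfies
$$\mathbb E\sum_{i=1}^2\omega_{\{z,z+e_i\}}\big(\xi\cdot(\Theta(z+e_i)-\Theta(z))\big)^2\le(1+\varepsilon)\sigma|\xi|^2\qquad\text{for all }\xi.$$
Put $K=10(1+\|\phi\|_\infty)$. Let $x$ be a site or vertex, and let $v$ be $\log|\cdot-x|$ or $\arg(\cdot-x)$. Let $S(r)$ be the sum of $\omega_e(\nabla_e(v\circ\Theta))^2$ over the edges at distance between $K$ and $r$ from $x$.

Taylor's formula gives $\mathbb ES(r)\le(1+\varepsilon)2\pi\sigma\log r+O(1)$. The summand at $z$ is $O(|z-x|^{-2})$, and the summands split into finitely many families of independent variables. Since $\sum|z-x|^{-4}<\infty$, Hoeffding's maximal inequality gives
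$$S(r)\le(1+\varepsilon)2\pi\sigma\log r+W_x\qquad\text{for all }r\ge1, \tag{13}$$
where $W_x\ge0$ is stationary and has all exponential moments.

**Spins.** Both weights satisfy $|w_\beta(\theta+ia)|\le e^{\beta(\cosh a-1)}w_\beta(\theta)$. The contour shift of [MS] therefore gives, for every finitely supported real function $a$,
$$G(x,y)\le\exp\Big(a(y)-a(x)+\beta\sum_e\omega_e(\cosh\nabla_ea-1)\Big).$$
For large $s=|x-y|$ take
$$a=\frac{a^x-a^y}{2\pi\beta\sigma},\qquad a^x(z)=\log_+\frac s{3\max(|\Theta(z)-x|,1)}.$$
The gradients of $a^x$ and $a^y$ have disjoint supports, and $\sum_e(\nabla_ea)^4=O(1)$. By (13),
$$\log G(x,y)\le-\frac{\log s}{\pi\beta\sigma}+\frac{(1+\varepsilon)\log s}{2\pi\beta\sigma}+O(1+W_x+W_y).$$
For bounded $s$, use $G\le1$. After enlarging $M$, this is the upper bound in A(2).

**Heights.** For any real one-form $X$ on the dual box, Fourier expansion gives
$$\big\langle e^{it\sum_eX_e\nabla_eh}\big\rangle=\frac{\int\prod_ew_{\beta\omega_e}(\nabla_e\theta+tX_e)\,d\theta}{\int\prod_ew_{\beta\omega_e}(\nabla_e\theta)\,d\theta}.$$
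Both weights satisfy $(\log w_J)''\ge-J$. For Villain weights this holds because $e^{J\theta^2/2}w_J(\theta)$ is a positive sum of exponentials. Differentiating twice at $t=0$ yields the Gaussian domination bound (compare [vEL])
$$\operatorname{Var}\Big(\sum_eX_e\nabla_eh\Big)\le\beta\sum_e\omega_eX_e^2.$$

Take $X=\nabla\arg+\nabla b$, where $b(z)=\operatorname{Arg}(\Theta(z)/z)$ for $|z|\ge K/2$ and $b(z)=0$ otherwise. This form has circulation $2\pi$ around the site $0$ and none around other sites, so $\sum_eX_e\nabla_eh=\pm2\pi h(0)$. Beyond distance $K$ it equals $\nabla(\arg\circ\,\Theta)$. By (13),
$$V_L\le(1+\varepsilon)\frac{\beta\sigma}{2\pi}\log L+O(1+W_0).$$
Letting $\varepsilon\downarrow0$ gives the upper bound in A(1).

**Averages.** The upper bounds in A(3) follow from the exponential moments of $W$. The lower bound for heights follows from A(1) and Fatou's lemma.

For spins, let $\theta_p=\mathbb P_p(x\in\mathcal C_\infty)$, and choose $K'$ with $\mathbb P_p(M_x>K')\le\theta_p^2/4$. By Harris' inequality, the event $\{x,y\in\mathcal C_\infty,\ M_x\le K',\ M_y\le K'\}$ has probability at least $\theta_p^2/2$. Integrating A(2) over this event completes the proof of Theorem A. ∎
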